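# Extent and entanglement of the non-ergodic regime of disordered SU(N) chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Strongly disordered chains with a continuous non-abelian symmetry display a regime that is neither thermal nor many-body localized. For SU(3), its eigenstates have been computed on up to 21 sites, and their entanglement was found compatible with a logarithmic law. We study this regime rigorously for every SU(N). For power-law couplings of disorder strength $1/\alpha$, we prove that with high probability all eigenstates are non-thermal up to sizes of order $\alpha^{-2}$. We then show that tree states, the standard description of the regime, have entanglement $c\ln^2L_A$ rather than $c\ln L_A$ when the tree is set by the ordering of the couplings. We obtain $c=1/6$ for SU(2) and $1/3\le c\le 1/2$ for SU(3). For an explicit distribution with a heavier tail of weak bonds, the same law holds for exact eigenstates in the thermodynamic limit.

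## I. Introduction

Strong disorder can prevent an isolated quantum system from obeying the eigenstate thermalization hypothesis (ETH) [1]. The best studied mechanism is many-body localization (MBL), in which excited states have area-law entanglement [2]. MBL was recently proved, with no assumption on level statistics, for an Ising chain with a heavy tail of weak bonds [3].

A continuous non-abelian symmetry obstructs this picture [4,5]. It forces at least logarithmic entanglement on the singlet sector [9], including at finite temperature [10]. For the random-bond SU(2) chain, Protopopov *et al.* [5,6] identified a broad non-ergodic regime and argued that it ends at a finite length. Its eigenstates are described by tree states, obtained by fusing blocks of spins through a real-space renormalization group (RSRG). The entanglement of tree states was described as logarithmic in Ref. [5]. Reference [6] placed it between $c_1\ln L$ and $c_2\ln^2L$.

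For SU(3), a similar regime appears in quench dynamics [7]. Dabholkar and Alet [8] observed it in eigenstates of chains with $L\le21$. At strong disorder they found the permutation on the strongest bond pinned near $\pm1$, and an entanglement growth compatible with a logarithm. To our knowledge, no bound has been proved on the extent of this regime, and the gap between $\ln L$ and $\ln^2L$ has remained open even for SU(2).

In this work we prove three results, for all $N\ge2$.

1. In the model of Refs. [6,8], the strongest bond is pinned in every eigenstate as long as $L\ll\alpha^{-2}$ (Theorem 1).
2. Typical tree states have entanglement between $\frac{N-1}{6}\ln^2L_A$ and $\frac{N(N-1)}{12}\ln^2L_A$ at leading order. The bounds coincide for $N=2$ (Theorem 2).
3. For a fixed heavy-tailed distribution of independent couplings, exact eigenstates obey the same bounds in arbitrarily long chains (Theorem 3).

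Section II introduces the model, tree states and the estimates we need on the singlet sector. Section III treats in turn the spectrum (III A), local observables (III B) and entanglement (III C). Section IV compares the results with the numerical evidence and states their limits.

## II. Model and methods

Each of $L$ sites carries the fundamental representation of SU($N$). With $P_i$ the permutation of sites $i$ and $i+1$,

$$H=\sum_{i=1}^{L-1}J_iP_i .\tag{1}$$

The $J_i$ are independent and identically distributed, with random signs and $|J_i|\le1$. We consider two distributions. The first is that of Refs. [6,8],

$$\mathrm{Prob}(|J|\le t)=t^{\alpha}.\tag{2}$$

The second is any distribution with density at most $\mathrm{const}/|J|$ such that

$$\mathrm{Prob}(|J|\le t)=\big[\ln\ln(1/t)\big]^{-1/5}\quad\text{for all small enough }t.\tag{3}$$

Only the tail is prescribed, so (3) can be chosen arbitrarily close to (2) in total variation.

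We set $r=N-1$ and $\Delta=N(N-1)/2$. Constants $C$ may depend on $N$, but never on system sizes. A *multiplet* is an SU($N$)-irreducible subspace. Irreducible representations (irreps) are labelled by Young diagrams $\mu$ and have dimension $d_\mu$. We write $\tau$ for the maximally mixed state, $S(X)$ for the von Neumann entropy of a set of sites $X$, and $\mathrm{Sh}(p)$ for the Shannon entropy of a distribution $p$. When singlets are discussed, $N$ divides $L$.

The couplings define a binary tree: split the chain at its weakest bond, then split each piece in the same way. The resulting intervals are the *nodes*. The law of this tree is the same for every continuous distribution of couplings.

A *tree state* is a singlet whose reduced density matrix on each node is supported on a single multiplet. A *tree basis* is an orthonormal basis of the singlet sector made of tree states. Fusing multiplets up the tree produces such a basis. For $N\ge3$ an irrep can occur several times in one fusion, and we allow any choice of the copies.

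**Lemma 1.** *Let $X$ be a set of $\ell$ sites, and let $p(\mu)$ be the distribution of its irrep in a singlet state.*

*(a) $S(X)\ge\sum_\mu p(\mu)\ln d_\mu+\mathrm{Sh}(p)$. If $X$ is in a single multiplet, then $S(X)=\ln d_\mu\le\Delta\ln(1+\ell)$.*

*Now let $\ell\le L/2$, and let $\mathbb E$ be the average over any orthonormal basis of singlets.*

*(b) $\mathbb E\rho_X\le\kappa\tau$, with $\kappa$ depending only on $N$.*

*(c) $\mathbb E\sum_\mu p(\mu)\,|\ln d_\mu-\frac\Delta2\ln\ell|\le C$.*

*Proof.* (a) The matrix $\rho_X$ commutes with SU($N$). Hence $\rho_X=\bigoplus_\mu p(\mu)\,(\mathbb 1/d_\mu)\otimes\sigma_\mu$ for some density matrices $\sigma_\mu$. Weyl's dimension formula gives $d_\mu\le(1+\mu_1-\mu_N)^\Delta$.

(b) Laplace's method for the Haar measure gives

$$\int|\mathrm{tr}\,g|^n\,dg\le CN^nn^{-(N^2-1)/2}.\tag{4}$$

The singlet projector is $\int g^{\otimes L}dg$. Its partial trace, $\int g^{\otimes\ell}(\mathrm{tr}\,g)^{L-\ell}dg$, is bounded in norm by (4) with $n=L-\ell\ge L/2$. By the hook-length formula, the number of singlets is

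$$L!\prod_{j=0}^{N-1}\frac{j!}{(L/N+j)!}\ \ge\ C^{-1}N^LL^{-(N^2-1)/2}.$$

Dividing gives (b).

(c) By (b) we may compute in the state $\tau$. The quadratic Casimir has mean $\ell(N-1/N)$, so $(\mu_1-\mu_N)^2$ has mean at most $C\ell$. With Weyl's formula, this controls the positive part of $\ln d_\mu-\frac\Delta2\ln\ell$.

The multiplicity of $\mu$ is at most $d_\mu\int|\mathrm{tr}\,g|^\ell dg$, so its probability is at most $Cd_\mu^2\,\ell^{-\Delta-r/2}$. For $R\ge1$, at most $(2R\sqrt\ell)^r$ diagrams have $\mu_1-\mu_N\le R\sqrt\ell$. Therefore

$$\mathrm{Prob}\big(d_\mu\le e^{-t}\ell^{\Delta/2}\big)\le Ce^{-2t}R^r+CR^{-2}.$$

Taking $R=e^{t/r}$ and integrating over $t\ge0$ controls the negative part. ∎

## III. Results

### A. Spectral properties

We first show that the spectrum has no degeneracy beyond that imposed by symmetry. We write $H_I$ for the Hamiltonian restricted to an interval $I$.

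**Proposition 1.** *Fix the distribution (2) or (3). Almost surely, each eigenspace of $H_I$ is a single multiplet.*

*Split an interval of $\ell$ sites at a prescribed bond into $I'$ and $I''$. Almost surely, each eigenspace of $H_{I'}+H_{I''}$ is the product of one eigenspace of each term. For large $\ell$, outside an event of probability $N^{-\ell}$, the smallest gap $g$ between distinct levels obeys*

$$\ln(1/g)\le N^{3\ell}(1+Y),\tag{5}$$

*where $Y$ is the largest value of $\ln(1/|J_i|)$ inside $I'$ and $I''$.*

*Proof.* By Schur–Weyl duality, the first claim follows if $H$ has simple spectrum on the direct sum of the irreps $\lambda$ of the symmetric group $S_n$. We use Young's orthogonal basis, as in Ref. [11]. On a standard tableau, the diagonal element of $P_{n-1}$ is $1/(c_n-c_{n-1})$, where $c_j$ is the content (column minus row) of box $j$.

We show by induction on $n$ that some couplings give a simple spectrum with eigenvectors arbitrarily close to this basis. Take such couplings for $n-1$ sites, and set $J_{n-1}=0$. An eigenvector of shape $\nu$ then appears once in each shape $\lambda$ obtained by adding a box to $\nu$, and there is no other degeneracy. The addable boxes have distinct contents, so these copies acquire distinct first-order shifts in $J_{n-1}$. A small $J_{n-1}\neq0$ completes the induction.

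The discriminant of $H$ is thus a nonzero polynomial in the couplings, and it vanishes with probability zero. The same holds for the discriminant $Q$ of $H_{I'}+H_{I''}$ on pairs of multiplets, as one sees by multiplying $H_{I''}$ by a small factor.

The polynomial $Q$ has degree at most $d=N^{2\ell}$. Its coefficients are integers, because the irreps of $S_n$ can be realized by integer matrices. Factor $Q$ in its last variable, then factor the leading coefficient in the preceding variable, and continue. This writes $Q$ as a nonzero integer times factors $J_i-z$. For each $i$ there are at most $d$ roots $z$, and they depend only on earlier couplings.

The density bound gives $\mathrm{Prob}(|J_i-z|\le\eta|J_i|)\le C\eta$. Take $\eta=N^{-4\ell}$. Outside probability $C\ell N^{-2\ell}$, we then have $|Q|\ge(\eta e^{-Y})^{\ell d}$. Since $|Q|\le g^2(2\ell)^d$, Eq. (5) follows. ∎

### B. Local observables

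We now consider $\mathcal O_{\max}=P_b$, where $b$ is the strongest bond.

**Theorem 1.** *For the distribution (2), let $\vartheta=\sqrt\alpha+\alpha^2L$. There is a constant $C$, depending only on $N$, such that with probability at least $1-C\sqrt\vartheta$ every eigenstate $\psi$ of $H$ satisfies*

$$|\langle\psi|\mathcal O_{\max}|\psi\rangle|\ge1-C\sqrt\vartheta .$$

To compare with ETH, recall that $\sum_{i<j}P_{ij}$ equals the sum of the contents of the Young diagram. The average of a permutation $P_i$ over singlets is therefore

$$\mathcal O_{\rm th}=\frac{L-N^2}{N(L-1)}.$$

For $N=3$ this is the expression obtained from a fit in Ref. [8]. It lies in $[0,1/N]$ for $L\ge N^2$. For small $\vartheta$, with high probability no eigenstate is close to this value. Any length beyond which $\mathcal O_{\max}$ obeys ETH must therefore satisfy

$$L^*(\alpha)\ge c\,\alpha^{-2}\qquad(\alpha\to0).$$

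Comparing the weakest link $L^{-1/\alpha}$ with the level spacing $N^{-L}$ would suggest only $\alpha^{-1}\ln(1/\alpha)$. The proof instead builds an almost conserved operator, in the spirit of Ref. [12], whose error is a *product* of up to order $1/\alpha$ couplings. A Wegner-type argument [13] then excludes resonances.

*Proof.* We may assume that $\vartheta$ is small and, changing the sign of $H$ if necessary, that $J_b>0$. Put

$$m=\lceil\alpha^{-1/2}+40\,\alpha L\ln N\rceil,\qquad\eta=\sqrt{m\alpha}\le\tfrac18,\qquad\zeta_i=J_i/J_b,$$

with $\zeta_i=0$ outside the chain. Note that $\eta\le C\sqrt\vartheta$.

*Step 1: the neighbourhood of the bond.* Given that $b$ is strongest, the variables $-\alpha\ln|\zeta_i|$, $i\neq b$, are independent unit exponentials. In particular $\mathbb E|\zeta_i|\le\alpha$. By the Markov and Chebyshev inequalities, the conditions

$$\sum_{0<|i-b|\le m}|\zeta_i|\le\eta,\qquad\prod_{j=1}^m|\zeta_{b\pm j}|\le e^{-m/2\alpha}\tag{6}$$

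hold outside probability $2\eta+8/m\le C\sqrt\vartheta$.

*Step 2: an almost conserved projector.* Define

$$\Pi=\oint_{|z-1|=1}\frac{dz}{2\pi i}\Big(z-P_b-\sum_{0<|i-b|<m}\zeta_iP_i\Big)^{-1}.$$

This projects on the positive energies of the Hamiltonian made of the bonds $|i-b|<m$. It therefore commutes with $H-V$, where $V=J_{b-m}P_{b-m}+J_{b+m}P_{b+m}$. The resolvent expansion gives

$$\|2\Pi-1-P_b\|\le3\eta,\qquad\|\partial\Pi/\partial J_b\|\le2\eta/J_b.\tag{7}$$

Extend $\Pi$ holomorphically to the polydisc with radii $|\zeta_i|+1/(8m)$. These radii sum to less than $1/2$, so $\|\Pi\|\le2$ there.

If $\zeta_i=0$ for some $b<i<b+m$, the bonds to the right of $i$ decouple and are too weak to change the sign of the energy. Then $[\Pi,P_{b+m}]=0$. The Schwarz lemma, applied in each of these variables, gives

$$\|[\Pi,P_{b+m}]\|\le4\prod_{j=1}^{m-1}8m|\zeta_{b+j}|.$$

The same bound holds on the left. Using (6), we find for small $\vartheta$ that

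$$\|[\Pi,H]\|\le8(8m)^me^{-m/2\alpha}J_b\le\delta J_b,\qquad\delta=e^{-m/4\alpha}\le N^{-10L}e^{-\alpha^{-3/2}/4}.$$

*Step 3: resonances.* Write $H=H'+W$, with $W=\Pi V(1-\Pi)+\mathrm{h.c.}$ Then $H'$ commutes with $\Pi$, and $\|W\|\le\delta J_b$.

Fix an index $b$ and all the other couplings, now without conditioning on $b$ being strongest. Conditions (6) hold on an interval of values of $J_b$. On this interval, (7) gives $\|\partial W/\partial J_b\|\le8\eta^2$. By the Hellmann–Feynman theorem, the levels of $H'$ have slope at least $1-3\eta-8\eta^2\ge\frac12$ in the sector $\Pi=1$. They have slope at most $-\frac12$ in the sector $\Pi=0$.

Two levels from opposite sectors are thus within $\sqrt\delta J_b$ of each other only in a range of $\ln J_b$ of length at most $4\sqrt\delta$. The density of $\ln J_b$ is at most one. Summing over pairs of levels and over $b$, such a resonance has probability at most $4LN^{2L}\sqrt\delta\le C\sqrt\vartheta$.

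*Step 4: eigenstates.* Let $H\psi=E\psi$, so that $\|(H'-E)\psi\|\le\delta J_b$. In the absence of resonances, $E$ is at distance at least $\sqrt\delta J_b/2$ from the spectrum of one sector. The component of $\psi$ in that sector has norm at most $2\sqrt\delta$. By (7), $|\langle P_b\rangle|\ge1-8\delta-3\eta$. ∎

### C. Entanglement entropy

Let $A$ consist of the first $L_A\le L/2$ sites, and let $B$ be the rest of the chain. Probabilities below refer to the couplings and to a state drawn uniformly from the basis considered.

**Theorem 2.** *For any choice of tree bases and any $\varepsilon>0$, the probability that*

$$\frac{N-1}{6}-\varepsilon\ \le\ \frac{S(A)}{\ln^2L_A}\ \le\ \frac{N(N-1)}{12}+\varepsilon\tag{8}$$

*tends to one as $L_A\to\infty$, uniformly in $L\ge2L_A$. The mean of $S(A)$ also satisfies (8) for large $L_A$.*

**Theorem 3.** *For the distribution (3), the singlet eigenstates of $H$ satisfy (8) with probability tending to one as $L_A\to\infty$, uniformly in $L\ge2L_A$.*

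The cut crosses of order $\ln L_A$ levels of the tree. We will show that a fixed fraction of these levels each contribute an entropy proportional to the logarithm of their size. The source of this entropy is that two different orders of fusion are incompatible.

**Lemma 2.** *Fix $\theta,\kappa>0$. Let $X,Y,Z$ be disjoint sets with $\ell$ sites in total and at least $\theta\ell$ sites each. Let $\omega$ be a random state on these sites with $\mathbb E\omega\le\kappa\tau$. Suppose that $X\cup Z$ has a definite irrep in each $\omega$. Then the distribution $p_\omega$ of the irrep of $X\cup Y$ satisfies, uniformly as $\ell\to\infty$,*

$$\mathbb E\Big[\frac r2\ln\ell-\mathrm{Sh}(p_\omega)\Big]_+=o(\ln\ell).$$

For SU(2), this is the spreading one expects from the semiclassical picture of $6j$ symbols and bending flows [14]. The proof needs no formula for recoupling coefficients, so it is insensitive to fusion multiplicities.

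*Proof.* It suffices to treat sequences along which $|X|/\ell$, $|Y|/\ell$ and $|Z|/\ell$ converge.

*Step 1: collective variables.* Let $\hbar=\ell^{-1/2}$, and let $T^a$ be an orthonormal basis of traceless Hermitian matrices. Put $x^a=\hbar\sum_{i\in X}T_i^a$, and define $y^a$ and $z^a$ likewise. For a polynomial $F$ in three traceless Hermitian matrices $x,y,z$, let $\hat F$ be the symmetrically ordered operator. The commutation relations give

$$\hat F\hat G=\widehat{FG}+\hbar\,O(1),\qquad[\hat F,\hat G]=i\hbar\,\widehat{\{F,G\}}+\hbar^2O(1).\tag{9}$$

Here $\{\cdot,\cdot\}$ is the Lie–Poisson bracket, and $O(1)$ denotes a fixed polynomial in the operators and in $\hbar$.

In the $\tau$-expectation of a monomial, only pairings of sites survive as $\ell\to\infty$. All moments therefore converge to those of a nondegenerate Gaussian measure $\gamma$ on $(x,y,z)$. In particular, the norms $\|O\|_p=\tau(|O|^p)^{1/p}$, $p=2,4$, of any fixed polynomial stay bounded.

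*Step 2: two families of Casimirs.* Let $U=x+z$ and $V=x+y$. For $a,b=1,\dots,r$, define

$$K_a=\frac{\mathrm{tr}\,U^{a+1}}{a+1},\qquad M_b=\frac{\mathrm{tr}\,V^{b+1}}{b+1},\qquad w_{ab}=\{K_a,M_b\}=-i\,\mathrm{tr}\big(x[U^a,V^b]\big).$$

The $\hat K_a$ are Casimirs of $X\cup Z$, so $\omega([\hat K_a,O])=0$ for every operator $O$. The $\hat M_b$ are Casimirs of $X\cup Y$. We denote their joint eigenvalue by $M(\mu)\in\mathbb R^r$.

The polynomial $\det w$ is not identically zero. To check this we may use complex traceless matrices. With $e_{ij}$ the matrix units, take $U=\mathrm{diag}(u_j)$ with distinct entries, $V=\sum_je_{j,j+1}$ and $x=\sum_{j\ge2}e_{j1}$. Then $iw_{ab}=u_1^a-u_{b+1}^a$, whose determinant is a Vandermonde determinant up to sign.

It follows that the polynomial multiples of $\det w$ are dense in $L^2(\gamma)$. Indeed, if $\phi$ is orthogonal to all of them, the measure $\phi\det w\,d\gamma$ has vanishing moments and an entire Fourier transform, so $\phi=0$.

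Given $\epsilon>0$, choose a real polynomial $q$ with $\|1-q\det w\|_{L^2(\gamma)}<\epsilon$. Let $F$ be $q$ times the adjugate of $w$, so that $\sum_aF_{ca}w_{ab}=\delta_{cb}\,q\det w$.

*Step 3: smoothness of the law of $\hat M$.* Let $\Pi_\mu$ project on the irrep $\mu$ of $X\cup Y$, and write $O_\nu=\sum_\mu\Pi_{\mu+\nu}O\Pi_\mu$. This is a Fourier coefficient of $e^{i\varphi\cdot\mu}Oe^{-i\varphi\cdot\mu}$, so $\|O_\nu\|_4\le\|O\|_4$.

Each $x^a$ shifts $\mu$ by a root or by zero, and $z^a$ does not shift it. Hence $(\hat K_a)_\nu$ vanishes outside a fixed finite set of $\nu$. For smooth $f:\mathbb R^r\to\mathbb R$, Taylor's formula for $f(M(\mu))-f(M(\mu+\nu))$ gives

$$[\hat K_a,f(\hat M)]=\sum_b[\hat K_a,\hat M_b]\,\partial_bf(\hat M)+\sum_{\nu,b}\big([[\hat K_a,\hat M_b],\hat M_b]\big)_\nu R_\nu,$$

with $\|R_\nu\|\le\frac12\|\nabla^2f\|_\infty$. The double commutator is $\hbar^2O(1)$.

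Insert this expansion in the identity $\sum_a\omega([\hat K_a,\hat F_{ca}f(\hat M)])=0$. Divide by $i\hbar$, use (9), and bound the terms by $|\omega(OO')|\le\omega(OO^\dagger)^{1/2}\|O'\|$. The result is

$$|\omega(\partial_cf(\hat M))|\le\xi_\omega\|\nabla f\|_\infty+\chi_\omega\big(\|f\|_\infty+\hbar\|\nabla^2f\|_\infty\big),\tag{10}$$

where $\xi_\omega$ and $\chi_\omega$ do not depend on $f$. Up to terms of order $\hbar$, $\xi_\omega$ equals $\omega\big((1-\widehat{q\det w})^2\big)^{1/2}$. Since $\mathbb E\omega\le\kappa\tau$, for large $\ell$ we have $\mathbb E\xi_\omega\le2\sqrt\kappa\,\epsilon$ and $\mathbb E\chi_\omega\le C_\epsilon$.

*Step 4: entropy.* Draw $\mu$ from $p_\omega$, and set $W_s=M(\mu)+s\,\Xi$, where $\Xi$ is an independent standard Gaussian vector. Let $\pi_s$ be the density of $W_s$ and $h$ the differential entropy. Put $v_s=\mathbb E[\Xi\,|\,W_s]=-s\nabla\ln\pi_s(W_s)$. De Bruijn's identity [15] reads

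$$\frac{dh(W_s)}{d\ln s}=\langle|v_s|^2\rangle,$$

where the brackets average over $W_s$ at fixed $\omega$.

Apply (10) to functions bounded by one and convolved with the Gaussian of width $s$. By duality,

$$\langle|v_s|\rangle=s\|\nabla\pi_s\|_1\le C\big[\xi_\omega+\chi_\omega(s+\hbar/s)\big].$$

Moreover $\langle|v_s|^2\rangle^2\le\langle|v_s|\rangle\langle|v_s|^3\rangle\le C\langle|v_s|\rangle$, by the Cauchy–Schwarz and Jensen inequalities. Integrating from $s=\hbar$ to $s=1$ gives

$$h(W_1)-h(W_\hbar)\le C\sqrt{\xi_\omega}\,\ln(1/\hbar)+C\sqrt{\chi_\omega}.$$

Finally, $h(W_1)\ge h(\Xi)$ and $h(W_\hbar)\le\mathrm{Sh}(p_\omega)+h(\Xi)+r\ln\hbar$. The left side is thus at least $\frac r2\ln\ell-\mathrm{Sh}(p_\omega)$. Average over $\omega$, let $\ell\to\infty$, and then let $\epsilon\to0$. ∎

*Proof of Theorem 2.* Let $I_0\subset I_1\subset\cdots$ be the nodes that contain the cut bond. Write $I_k=I_{k-1}\cup D_k$, and let $\sigma_k$ be the side (left or right) on which $D_k$ is attached. Put $A_k=A\cap I_k$, $B_k=B\cap I_k$ and $\Lambda=\ln L_A$.

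For the statement in probability, we use only the following property of the basis, with $k_0$ an arbitrary fixed integer.

**(T)** Whenever $|I_k|\ge k_0$, the node $I_k$ and each of its two children are in a single multiplet.

*Step 1: geometry.* Extend the couplings to an infinite chain. Give bond $i$ the level $-\ln u_i$, where $u_i$ is the distribution function of $|J|$ evaluated at $|J_i|$. The levels are independent unit exponentials, and weaker bonds have higher levels.

Let $\Gamma_k$ be the level of the bond at which $I_k$ splits. By memorylessness, the two bonds bounding $I_k$ exceed $\Gamma_k$ by independent unit exponentials. The next fusion takes place across the lower of the two. Consequently:

- the $\sigma_k$ are independent fair coins;
- the increments $\Gamma_k-\Gamma_{k-1}$ are independent exponentials of mean $1/2$;
- given these variables, $|D_k|$ is geometric with mean $e^{\Gamma_k}$, and $|A_0|,|B_0|$ are geometric with mean $e^{\Gamma_0}$.

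Since $\mathbb Ee^{\Gamma_j-\Gamma_k}=(2/3)^{k-j}$, we have $\mathbb E[\,|I_k|e^{-\Gamma_k}]\le4$. Also $|I_k|\ge|D_k|$ and $\mathrm{Prob}(|D_k|\le e^{\Gamma_k-t})\le e^{-t}$. Hence

$$\mathbb E\big|\ln|I_k|-\Gamma_k\big|+\mathbb E\big|\ln|D_k|-\Gamma_k\big|\le C,\qquad\mathbb E|\Gamma_k-k/2|\le C\sqrt k.\tag{11}$$

Let $K=\lfloor2\Lambda-\Lambda^{2/3}\rfloor$. By (11), the event $\Omega=\{|I_K|\le L_A\}$ has probability tending to one. On $\Omega$, the intervals $I_0,\dots,I_K$ agree with those of the finite chain and have at most $L/2$ sites. Until the last paragraph of the proof, entropies are averaged on $\Omega$ only.

*Step 2: an exact recursion.* Step $k$ enlarges only one of $A_{k-1}$ and $B_{k-1}$. Let $G_k$ be the entropy of the enlarged part, and $F_k$ that of the other part. Define $e_k=G_k-F_{k-1}$. Then

$$F_k=\begin{cases}F_{k-1},&\sigma_k=\sigma_{k-1},\\ F_{k-2}+e_{k-1},&\sigma_k\neq\sigma_{k-1}.\end{cases}\tag{12}$$

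*Step 3: the size of $e_k$.* Take $k_0+2\le k\le K$, and suppose by symmetry that $D_k$ is on the left.

If $D_{k-1}$ is on the right, then $e_k=S(D_k\cup A_{k-2})-S(A_{k-2})$. Strong subadditivity and subadditivity give

$$S(D_k\cup I_{k-2})-S(I_{k-2})\le e_k\le S(D_k).\tag{13}$$

If $D_{k-1}$ is on the left, then $e_k=S(A_k)-S(B_k)$, with $B_k=B_{k-2}$. We use weak monotonicity, $S(PQ)+S(PR)\ge S(Q)+S(R)$, with $P=A_{k-2}$, $Q=D_{k-1}\cup D_k$ and $R=B_{k-2}$. Together with the Araki–Lieb inequality it gives

$$S(D_{k-1}\cup D_k)-S(I_{k-2})\le e_k\le S(I_k).\tag{14}$$

By Lemma 1 and (11), each of $S(I_{k-2})$, $S(D_k)$ and $S(I_k)$ equals $\Delta k/4$, up to an error of mean absolute value $O(\sqrt k)$. To the same accuracy, each union in (13) and (14) has entropy at least $\Delta k/4+\mathrm{Sh}(p)$, where $p$ is the distribution of its irrep.

At fixed tree, apply Lemma 2 with

$$(X,Y,Z)=(I_{k-2},D_k,D_{k-1})\ \text{ for (13)},\qquad(X,Y,Z)=(D_{k-1},D_k,I_{k-2})\ \text{ for (14)}.$$

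In both cases $X\cup Z=I_{k-1}$ has a definite irrep, and Lemma 1(b) supplies $\kappa$. By (11), the condition on sizes fails with probability at most $C/\ln(1/\theta)$, which can be made arbitrarily small. Hence $[rk/4-\mathrm{Sh}(p)]_+$ has mean $o(k)$. We conclude that

$$\mathbb E\ \mathrm{dist}\big(e_k,\ [rk/4,\ \Delta k/4]\big)=o(k).\tag{15}$$

*Step 4: summation.* Iterate (12) downwards from $K$ until the index is at most $k_0+2$. The remaining term is at most $|I_{k_0+2}|\ln N$, which is bounded in probability. The term $e_k$ is collected exactly when the index $k$ is skipped.

If $k$ is skipped, then $k-1$ is not. If $k$ is not skipped, then $k-1$ is skipped with probability $1/2$. This two-state Markov chain skips a fraction $1/3$ of the indices. By the law of large numbers,

$$\sum_{k\ \rm skipped}\frac k4=\frac{K^2}{24}\,(1+o(1))=\frac{\Lambda^2}{6}\,(1+o(1))$$

in probability. With (15), this shows that $F_K$ obeys the bounds (8).

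*Step 5: from $F_K$ to $S(A)$.* The Araki–Lieb inequality gives $|G_K-F_K|\le S(I_K)=O(\Lambda)$. Monotonicity of mutual information then gives

$$2S(A)\ge S(A_K)+S(B_K)-S(I_K)\ge2F_K-O(\Lambda).$$

Conversely, $S(A)\le F_K+O(\Lambda)+S(A\setminus A_K)$.

Call a bond of $A$ a *record* if it is weaker than all bonds to its right, up to and including the cut. The set $A\setminus A_K$ is a union of nodes $D_k$, one for each record of level above $\Gamma_K$. Each such node has entropy $O(\Lambda)$.

The levels of these records form a Poisson process of unit rate. The mean number with level at most $\Lambda$ is therefore at most $\mathbb E(\Lambda-\Gamma_K)_+=O(\Lambda^{2/3})$. The mean number of bonds of $A$ with level above $\Lambda$ is at most one. Thus $S(A\setminus A_K)$ has mean $O(\Lambda^{5/3})$, which proves (8) in probability.

For a tree basis one always has $S(A)\le C\Lambda(1+n)$, where $n$ is the total number of records. This number is a sum of independent Bernoulli variables with means $1/j$, $2\le j\le L_A$. Hence $S(A)/\Lambda^2$ has a bounded second moment, and the statement about the mean follows. ∎

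For $N=2$, Eqs. (12) and (15) say that tree states saturate the minimal-cut bound at leading order. Such saturation is familiar for trees of random tensors [16], whereas here the tensors are fixed by symmetry.

It remains to pass to exact eigenstates. We diagonalize larger and larger blocks across weak bonds, as Ref. [3] does for an Ising chain. Here the blocks have degenerate multiplets, and Proposition 1 controls the gaps between them.

*Proof of Theorem 3.* Consider an interval of $\ell$ sites containing the cut bond, with $\ell$ large. Let $u_{(1)}<u_{(2)}$ be the two smallest of its uniform variables $u_i$. Outside probability $2\ell^{-3}$, we have $u_{(2)}\le\ell^{-0.9}$ and $u_{(2)}-u_{(1)}\ge\ell^{-4}$. Then

$$u_{(1)}^{-5}-u_{(2)}^{-5}\ge(u_{(2)}-u_{(1)})\,u_{(2)}^{-6}\ge\ell^{1.4}.$$

By (3), $\ln(1/|J_i|)=\exp(u_i^{-5})$ for weak bonds. Split the interval at its weakest coupling $J_*$. In the notation of Proposition 1, we obtain $\ln(1/|J_*|)\ge e^{\ell^{1.4}}Y$ with $Y\ge1$. Outside a further probability $\ell N^{-\ell}$, Eq. (5) then gives

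$$|J_*|/g\le e^{-\ell^2}.\tag{16}$$

At most $\ell$ intervals of length $\ell$ contain the cut. Therefore (16) holds for all of them with $\ell\ge k_0$, outside probability $C/k_0$. This bound is independent of $L$.

Work on this event, and take a node $I_k$ with $\ell=|I_k|\ge k_0$. Let $\Pi_n$ be the eigenprojectors of its two decoupled children. By (16), each continues to a spectral projector $\Pi_n'$ of $H_{I_k}$, with $\|\Pi_n'-\Pi_n\|\le Ce^{-\ell^2}$.

Let $U_k$ be the unitary factor in the polar decomposition of $\sum_n\Pi_n'\Pi_n$. It acts on $I_k$, commutes with SU($N$), and satisfies

$$U_k\Pi_nU_k^\dagger=\Pi_n',\qquad\|U_k-1\|\le CN^\ell e^{-\ell^2}\le e^{-\ell}.$$

Thus $U_k^\dagger$ maps each eigenspace of $H_{I_k}$ into a product of eigenspaces of the two children. All these eigenspaces are multiplets, by Proposition 1.

Apply the $U_k^\dagger$ to the singlet eigenbasis, starting from the whole chain and moving down. Later unitaries act inside $I_{k-1}$ and map multiplets to multiplets. The result is an orthonormal basis with property (T), to which the proof of Theorem 2 applies. (On the excluded event, substitute any tree basis.)

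Finally, we compare entropies in the two bases. Write $S(A)=S(A\setminus A_k)+S(A_k\,|\,A\setminus A_k)$. The unitary $U_k$ leaves the first term unchanged. By the Alicki–Fannes–Winter inequality [17], a change $\epsilon$ in trace distance changes the second term by at most $2\epsilon|A_k|\ln N+O(\epsilon\ln(1/\epsilon))$. Here this is $O(\ell e^{-\ell})$.

The sizes $|I_k|$ are distinct, so the total change in $S(A)$ is bounded by a constant. Letting $L_A\to\infty$ and then $k_0\to\infty$ proves the theorem. ∎

## IV. Discussion and conclusions

Theorem 1 establishes the non-thermal regime reported in Refs. [6,8], in the same model and for every $N$. It also shows that the extent of this regime grows at least as $\alpha^{-2}$. The statement is asymptotic: its constants give no useful bound at the values $\alpha\ge0.3$ that have been simulated. We do not prove that longer chains thermalize.

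Theorem 2 shows that the upper estimate of Ref. [6] has the right order for the trees considered here. At leading order,

$$S(A)=\tfrac16\ln^2L_A\ \ \text{for SU(2)},\qquad\tfrac13\ln^2L_A\le S(A)\le\tfrac12\ln^2L_A\ \ \text{for SU(3)}.$$

This does not conflict with the logarithmic fits of Ref. [8], which cover $5\le L_A\le10$. On that range, $\frac12\ln^2L_A$ differs from a suitable $a+b\ln L_A$ by at most $(\ln2)^2/16\approx0.03$.

The same proof applies to the regular SU(2) tree of Ref. [5], cut at a uniformly random bond. The $\sigma_k$ are again fair coins, while $\ln|I_k|=k\ln2+O(1)$. This gives $S(A)=(1+o(1))\ln^2L/(12\ln2)$ in probability. The logarithmic law holds at the central cut of that tree, but not at a typical one.

Theorem 3 provides an SU($N$)-symmetric chain, with independent and almost surely nonzero couplings, whose typical singlet eigenstates obey neither an area law nor a volume law in the thermodynamic limit. Continuous non-abelian symmetry alone therefore does not force thermalization. The tail (3) is far heavier than a power law, however, and we make no claim of stability under additional interactions.

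Two questions remain open. For the distribution (2), renormalized couplings make the RSRG tree depend on the state [6], and we have not proved (8) for those trees or for the eigenstates of that model. For $N\ge3$, we have not determined the exact coefficient in (8), which may depend on how the Hamiltonian selects among fusion multiplicities.

## References

[1] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991); M. Srednicki, Phys. Rev. E **50**, 888 (1994).

[2] D. A. Abanin, E. Altman, I. Bloch and M. Serbyn, Rev. Mod. Phys. **91**, 021001 (2019).

[3] D. S. Borgnia *et al.*, *Many-body localization in one-dimensional spin chains*, arXiv:2612.43760.

[4] A. C. Potter and R. Vasseur, Phys. Rev. B **94**, 224206 (2016).

[5] I. V. Protopopov, W. W. Ho and D. A. Abanin, Phys. Rev. B **96**, 041122(R) (2017), arXiv:1612.01208.

[6] I. V. Protopopov, R. K. Panda, T. Parolini, A. Scardicchio, E. Demler and D. A. Abanin, Phys. Rev. X **10**, 011025 (2020), arXiv:1902.09236.

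[7] D. Saraidaris, J.-W. Li, A. Weichselbaum, J. von Delft and D. A. Abanin, arXiv:2304.03099.

[8] B. Dabholkar and F. Alet, *Ergodic and non-ergodic properties of disordered SU(3) chains*, arXiv:2403.00442.

[9] E. R. Livine and D. R. Terno, Phys. Rev. A **72**, 022307 (2005); Y. Li, F. Pollmann, N. Read and P. Sala, arXiv:2406.08567.

[10] S. Zeng, arXiv:2607.12710; S. Mo, E. Altman and S. J. Garratt, arXiv:2610.00826.

[11] P. Nataf and F. Mila, Phys. Rev. Lett. **113**, 127204 (2014).

[12] W. De Roeck, F. Huveneers, B. Meeus and O. A. Prośniak, arXiv:2308.08462.

[13] F. Wegner, Z. Phys. B **44**, 9 (1981).

[14] G. Ponzano and T. Regge, in *Spectroscopic and Group Theoretical Methods in Physics* (North-Holland, 1968); M. Kapovich and J. J. Millson, J. Differential Geom. **44**, 479 (1996).

[15] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006), Sec. 17.7.

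[16] J. Lopez-Piqueres, B. Ware and R. Vasseur, arXiv:2003.01138.

[17] A. Winter, Commun. Math. Phys. **347**, 291 (2016).
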